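\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Newton}{Newton}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CT}{CT}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\proofpart}[1]{\smallskip\noindent\textbf{#1}}

\title{Powers of every polynomial are asymptotically SNP}
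\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the high powers of any Laurent polynomial $f$ in
characteristic zero have asymptotically saturated Newton polytopes. If the
Newton polytope has dimension $d$ and normalized volume $V$, measured in the
lattice generated by the differences of the exponents, then $f^k$ has
$Vk^d/d!+O(k^{d-1/(V+1)})$ terms. No positivity, genericity or smoothness is
assumed. For the Vandermonde determinant in $n$ variables, whose powers were
shown to be eventually non-SNP by Le and Weber, we prove a much stronger
estimate. If a prime $p$ divides $k+r$, then the proportion of lattice points
missing from the $k$th power is at most $2^{n+1}n^4r/\min(p,k)$. This
proportion therefore tends to zero in the whole range $k\geq5^n$. For fixed
$n\geq3$ it is at most $k^{-1+\varepsilon}$ for almost all $k$, and the
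exponent $-1$ cannot be improved. For fixed $k$, in contrast, it stays bounded
away from zero as $n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $[x^\alpha]g$ is the coefficient of $x^\alpha$ in a Laurent
polynomial $g$, and $\CT(g)$ is its constant term. The support $\supp(g)$ is
the set of exponents with nonzero coefficient, and $\Newton(g)$ is the convex
hull of the support.

\subsection{Newton polytopes and holes}

\begin{definition}
A \emph{hole} of $g$ is a lattice point of $\Newton(g)$ outside $\supp(g)$.
Following \cite{MTY}, we say that $g$ has a \emph{saturated Newton polytope
(SNP)} if it has no holes.
\end{definition}

For an SNP polynomial, linear inequalities decide which coefficients vanish.
For other polynomials one wants to know how often these inequalities give the
wrong answer. We study this question for the powers of a fixed polynomial $f$.

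If $f$ has positive coefficients, then $\supp(f^k)$ is an iterated sumset.
Khovanskii \cite{Kho} showed that it fills $k\Newton(f)$, in the appropriate
lattice, except near the boundary. Much less is known when terms can cancel.
A square can have far fewer terms than the polynomial itself \cite{Erd}; see
\cite{SZ} for lower bounds. In characteristic $p$ the cancellation persists for
large exponents, since $(1+x)^{p^j}$ has two terms; see \cite{AS} for
enumerative results. In characteristic zero, the theorem of Duistermaat and van
der Kallen \cite{DvdK} shows that for each rational point
$\gamma\in\Newton(f)$ there are infinitely many $k$ with
$k\gamma\in\supp(f^k)$. It gives no count of the terms of a given power.

Our first theorem says that in characteristic zero, cancellation never changes
Khovanskii's main term.

\begin{theorem}\label{thm:general}
Let $f$ be a Laurent polynomial with at least two terms over a field of
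characteristic zero. Let $\Lambda$ be the lattice generated by the differences
of its exponents, and let $d$ be the rank of $\Lambda$. Let $V$ be $d!$ times
the volume of $\Newton(f)$, where a fundamental cell of $\Lambda$ has volume
one. Then
\[
  \#\supp(f^k)=\frac{V}{d!}\,k^d+O_f\bigl(k^{d-1/(V+1)}\bigr).
\]
In particular, if $\Lambda$ contains every integer vector parallel to
$\Newton(f)$, then the proportion of holes among the lattice points of
$\Newton(f^k)$ is $O_f(k^{-1/(V+1)})$.
\end{theorem}

For example, fix $n$ and let $k\to\infty$. Then almost every nonnegative
integer $n\times n$ matrix with all line sums $k$ is an exponent of the $k$th
power of the generic determinant.

The proof uses recurrences satisfied by the coefficients of $f^k$. The idea of
playing a repeated pattern of zeros against a recurrence comes from the work of
B\'ezivin \cite{Bez} and Methfessel \cite{Met} on the zeros of a single
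holonomic sequence. Here the recurrence changes with $k$ and with the line
along which it is read. We must also rule out holes that fill a congruence
class or a region of the polytope.

\subsection{Vandermonde determinant}
Put $\delta_n=(n-1,\ldots,1,0)$ and $a_{\delta_n}=\prod_{i<j}(x_i-x_j)$.
Monical, Tokcan, and Yong conjectured that, for each $k$, the power
$a_{\delta_n}^k$ has a hole once $n$ is large
\cite[Conjecture~2.25]{MTY}. Le and Weber \cite{LW} proved this by constructing
one. We estimate how many there are. For $n\geq2$, let
\[
  H(n,k)=\frac{\#\{\text{holes of }a_{\delta_n}^k\}}
              {\#\bigl(\Newton(a_{\delta_n}^k)\cap\ZZ^n\bigr)}.
\]

A related question comes from the Laughlin wave function. Expand
$a_{\delta_n}^{2m}=\sum_\lambda g_\lambda s_\lambda$ in Schur polynomials, and
call a partition $\lambda$ with at most $n$ parts \emph{admissible} if it is
dominated by $2m\delta_n$. Di Francesco, Gaudin, Itzykson, and Lesage
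\cite{DGIL} conjectured that $g_\lambda\neq0$ for every admissible $\lambda$.
Scharf, Thibon, and Wybourne \cite{STW} found counterexamples for $m=1$ and
$n=8$.

Theorem~\ref{thm:general} gives $H(n,k)\to0$ for fixed $n$, with a very small
exponent. A separate $p$-adic argument gives much more.

\begin{theorem}\label{thm:vandermonde}
Let $n\geq2$ and $k,r\geq1$, and let $p$ be a prime dividing $k+r$. Then
\[
  H(n,k)\leq 2^{n+1}n^4\,\frac{r}{\min(p,k)}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] $H(n,k)=O(2^nn^4k^{-0.475})$ with an absolute constant. Hence
$H(n,k)\to0$ as $k\to\infty$, uniformly for $n\leq\log_5k$.
\item[(b)] For fixed $n$ and $\varepsilon>0$, we have
$H(n,k)\leq k^{-1+\varepsilon}$ for all $k$ outside a set of density zero.
\item[(c)] As $m\to\infty$, the proportion of admissible $\lambda$ with
$g_\lambda=0$ tends to zero, uniformly for $n\leq\log_5(2m+1)$.
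\end{enumerate}
\end{corollary}

The following easy lower bounds show that the exponent in (b) is optimal for
$n\geq3$, and that $k$ must grow in (a).

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}
\item[(a)] For each $n\geq3$ there is $\kappa_n>0$ such that
$H(n,k)\geq\kappa_n/k$ for all large odd $k$.
\item[(b)] For each $k\geq1$ we have $\liminf_{n\to\infty}H(n,k)>0$.
\end{enumerate}
\end{proposition}

These results concern proportions. They do not decide whether the least $n$ for
which $a_{\delta_n}^k$ has a hole is bounded independently of $k$. We also do
not know the best exponent in Theorem~\ref{thm:general}.

\section{Key tools}\label{sec:tools}
We state the tools here and prove them in Sections~\ref{sec:local}
and~\ref{sec:details}. We write $\theta_i=x_i\,\partial/\partial x_i$.

\subsection{Logarithmic derivative map}
In this subsection and the next, $f\in\CC[x_1^{\pm1},\ldots,x_d^{\pm1}]$ with
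$d\geq1$, and
\begin{equation}\label{eq:normalized}
  0\in\supp(f),\qquad \supp(f)\text{ generates }\ZZ^d.
\end{equation}
Let $P=\Newton(f)$. Let $U$ be the complement of $\{f=0\}$ in $(\CC^*)^d$, and
let $\OO=\CC[x^{\pm1},1/f]$ be its coordinate ring. Define
\[
  \varphi=(\varphi_1,\ldots,\varphi_d):U\longrightarrow\CC^d,
  \qquad \varphi_i=\theta_if/f.
\]

\begin{lemma}\label{lem:dominant}
The functions $\varphi_1,\ldots,\varphi_d$ are algebraically independent, and
the degree $R=[\CC(x):\CC(\varphi)]$ is at most $V$.
\end{lemma}

\subsection{Relations among coefficients}
For $v=(k,\alpha)\in\ZZ\times\ZZ^d$, put $h_v=f^kx^{-\alpha}\in\OO$. We call
$k$ the \emph{level} of $v$. When $k\geq0$, put
\[
  c(v)=\CT(h_v)=[x^\alpha]f^k.
\]
Let $z=(s,a_1,\ldots,a_d)$ be indeterminates. If $q\in\CC[z]$ has degree at
most $N$, write $q^{[N]}(\gamma)$ for the value at $(1,\gamma)$ of its
homogeneous part of degree $N$.

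\begin{lemma}\label{lem:relation}
For any $g_0,\ldots,g_R\in\OO$ there are $q_0,\ldots,q_R\in\CC[z]$, not all
zero, with the following properties, where $N=\max_j\deg q_j$.
\begin{enumerate}
\item[(i)] $\sum_jq_j(v)\CT(g_jh_v)=0$ for every $v$ of sufficiently large
level.
\item[(ii)] $\sum_jq_j^{[N]}(\varphi)\,g_j=0$ in $\OO$.
\end{enumerate}
\end{lemma}

This rests on the dimension formula for twisted cohomology
(Fact~\ref{fact:dimension}). The passage from (i) to (ii) is a form of the
degeneration studied in \cite{MT}.

\subsection{Zeros of a perturbed recurrence}
The next lemma is a finite version of Poincar\'e's classical argument for
recurrences with nearly constant coefficients.

\begin{lemma}\label{lem:perturb}
Suppose that $Y^R-\sum_{j<R}b_jY^j$ has $R$ nonzero roots with distinct
absolute values. Then there are $\varepsilon>0$ and an integer $M\geq1$ with
the following property. Let $W\geq1$, and let
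$\omega_0,\ldots,\omega_{W+R-1}\in\CC$ be not all zero and satisfy
\[
  \omega_{t+R}=\sum_{j<R}b_j(t)\,\omega_{t+j},\qquad
  |b_j(t)-b_j|\leq\varepsilon\qquad(0\leq t<W).
\]
Then at most $M$ of $\omega_0,\ldots,\omega_W$ vanish.
\end{lemma}

\subsection{Cut identities for the Vandermonde determinant}
\label{sec:cuts}
Fix $n\geq2$ and $k\geq1$. When discussing the Vandermonde determinant we write
\[
  F=a_{\delta_n}^k,\qquad c(\alpha)=[x^\alpha]F,\qquad
  \Pi=\Newton(F)\cap\ZZ^n.
\]
The set $\Pi$ lies in $L=\{\alpha\in\ZZ^n:\sum_i\alpha_i=k\binom n2\}$. The
letter $S$ always denotes a nonempty proper subset of $\{1,\ldots,n\}$. For
$\beta\in\ZZ^n$, put
\[
  \beta(S)=\sum_{i\in S}\beta_i,\qquad
  \sigma_S(\beta)=\beta(S)-k\binom{|S|}2,\qquad
  G_S=\prod_{i\in S,\ j\notin S}(x_i-x_j).
\]
The quotient $F/G_S^k$ is a polynomial, homogeneous of degree
$k\binom{|S|}2$ in the variables indexed by $S$. In particular $\sigma_S\geq0$
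on $\Pi$. Applying $\theta_S=\sum_{i\in S}\theta_i$ to
$FG_S^r=(F/G_S^k)\,G_S^{k+r}$ gives, for $r\geq1$ and $\beta\in\ZZ^n$,
\begin{equation}\label{eq:cut}
  \sigma_S(\beta)\,[x^\beta]\bigl(FG_S^r\bigr)
  =(k+r)\,[x^\beta]\bigl(FG_S^{r-1}\theta_SG_S\bigr).
\end{equation}
The case $r=1$ leads to a descent step. Here $\|\cdot\|$ is the Euclidean norm.

\begin{lemma}\label{lem:descent}
Let $\alpha,\xi\in L$ with $\|\xi-\alpha\|_\infty>\binom n2$. Then there is an
$S$ with $\sigma_S(\xi)>\sigma_S(\alpha)$ such that $\sigma_S(\xi)\,c(\xi)$ is
an integer combination of coefficients $c(\xi')$ with $\xi'\in L$ and
$\|\xi'-\alpha\|<\|\xi-\alpha\|$.
\end{lemma}

We also need a standard fact from the theory of box splines of Dahmen and
Micchelli \cite{DM}. For completeness we include its short proof.

\begin{lemma}\label{lem:straighten}
Let $D=r\binom n2+1$. Every product of $D$ factors of the form $x_i-x_j$ is an
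integer combination of polynomials $x^\mu G_S^r$ of degree $D$, with
$\mu\in\ZZ_{\geq0}^n$.
\end{lemma}

\subsection{A local polynomial lemma}
Let $p$ be a prime dividing $k+r$, and keep $D=r\binom n2+1$. Call
$\alpha\in\Pi$ \emph{good} if, for every $S$, the distance from
$\sigma_S(\alpha)$ to $p\ZZ$ exceeds $n^{3/2}D$. Put $\bu_i=e_i-e_n$ for
$1\leq i<n$.

\begin{lemma}[Local polynomial lemma]\label{lem:local}
To each good $\alpha$ one can attach a nonzero polynomial
$\psi_\alpha\in\FF_p[X_1,\ldots,X_{n-1}]$ of degree less than $D$ so that
\begin{enumerate}
\item[(i)] if $c(\alpha)=0$, then
$\psi_\alpha(\alpha_1,\ldots,\alpha_{n-1})=0$;
\item[(ii)] if $\alpha$ and $\alpha+\bu_i$ are both good, then
$\psi_\alpha=\psi_{\alpha+\bu_i}$.
\end{enumerate}
\end{lemma}

The coefficients near $\alpha$ may all be divisible by $p$. The polynomial
$\psi_\alpha$ describes them after their common power of $p$ has been removed,
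so we never need to know that power.

\section{Known results}
Theorem~\ref{thm:general} uses the following three results, together with
Bernstein's bound on the number of isolated roots of a sparse system
\cite{Ber}. The first goes back to Loeser and Sabbah \cite{LS} and Huh
\cite{Huh}. In the form below it is \cite[Theorem~1.2]{MT}, and it holds for
arbitrary $f$.

\begin{fact}\label{fact:dimension}
Let $\OO_K=\OO\otimes_\CC K$ with $K=\CC(z)$, and let
$\nabla_i=\theta_i+s\varphi_i-a_i$. The $K$-vector spaces
\[
  \OO_K\Big/\sum_i\nabla_i\OO_K
  \qquad\text{and}\qquad
  \OO_K\Big/\sum_i(s\varphi_i-a_i)\OO_K
\]
both have dimension $|\chi(U)|$, where $\chi$ is the Euler characteristic.
\end{fact}

The second space is the coordinate ring of the generic fibre of
$(s,x)\mapsto(s,s\varphi(x))$. The common dimension is therefore $R$.

\begin{fact}[\cite{DvdK}]\label{fact:DvdK}
If $g$ is a complex Laurent polynomial and $\CT(g^j)=0$ for all $j\geq1$, then
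$0\notin\Newton(g)$.
\end{fact}

\begin{fact}[\cite{Pil}]\label{fact:pila}
An absolutely irreducible hypersurface of degree $m$ in $\CC^{d+1}$ has
$O_{d,m,\varepsilon}(T^{d-1+1/m+\varepsilon})$ integer points in
$[-T,T]^{d+1}$, for every $\varepsilon>0$.
\end{fact}

Theorem~\ref{thm:vandermonde} uses no outside result. Its corollary needs two
facts about primes.

\begin{fact}[\cite{BHP}]\label{fact:gaps}
The least prime $p>k$ satisfies $p-k=O(k^{0.525})$.
\end{fact}

\begin{fact}\label{fact:MR}
Fix $0<\varepsilon<1$. For all $k$ outside a set of density zero, there is an
$r$ with $1\leq r\leq\log k$ such that $k+r$ has a prime factor larger than
$k^{1-\varepsilon}$.
\end{fact}

\begin{proof}
By \cite[Corollary~6]{MR}, for almost all $k$ the proportion of
$k^{1-\varepsilon}$-smooth integers in $[k,k+\log k]$ is asymptotic to the
value of the Dickman function at $1/(1-\varepsilon)$. That value is less
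than~$1$.
\end{proof}

The last two facts are used only for Proposition~\ref{prop:lower}.

\begin{fact}[\cite{LW}]\label{fact:LW}
For every $k\geq1$ there is an $n$ such that $a_{\delta_n}^k$ has a hole.
\end{fact}

\begin{fact}\label{fact:forests}
The number $E_n$ of lattice points of $\Newton(a_{\delta_n}^k)$ satisfies
$k^{n-1}n^{n-2}\leq E_n\leq Ck^{n-1}n^{n-2}$ for an absolute constant $C$.
\end{fact}

\begin{proof}
By \cite{Sta}, $E_n$ is the sum of $k^{\#\text{edges}}$ over the forests on $n$
labelled vertices. There are $n^{n-2}$ trees, and there are $O(n^{n-2})$
forests by \cite{Ren}.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We find a recurrence along a suitable lattice direction. We then count the
holes where its state is nonzero and, separately, those where it is zero.

\proofpart{Part 1: normalization.}
The coefficients of $f$ generate a field that embeds in $\CC$. Divide $f$ by
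one of its monomials and use a basis of $\Lambda$ as coordinates. This
preserves the number of terms of every power, so we may assume
\eqref{eq:normalized}. Since $kP$ has $Vk^d/d!+O(k^{d-1})$ lattice points, it
suffices to show that $f^k$ has $O(k^{d-1/(V+1)})$ holes.

If $V=1$, then $P$ is a unimodular simplex, and the multinomial theorem shows
that there are no holes. Assume $V\geq2$. From now on $k$ is large, and all
constants depend only on $f$.

\proofpart{Part 2: the recurrence.}
By Lemma~\ref{lem:dominant}, there is an open ball $\Omega\subset\CC^d$ over
which $\varphi$ is an unramified covering with $R$ sheets. Let
$x^{(1)},\ldots,x^{(R)}:\Omega\to U$ be its holomorphic sections. For
$i\neq j$, consider the subgroup
\[
  \Lambda_{ij}=\{w\in\ZZ^d:(x^{(i)}/x^{(j)})^w
  \text{ is constant on }\Omega\}.
\]
We claim that its rank is less than $d$. Otherwise $x^{(j)}=\zeta x^{(i)}$ for
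a constant $\zeta\in(\CC^*)^d$. Then $\varphi(\zeta x)=\varphi(x)$ on an open
set, so $f(\zeta x)/f(x)$ is constant. Comparing constant terms gives
$f(\zeta x)=f(x)$. Hence $\zeta^\beta=1$ for every $\beta\in\supp(f)$, and
\eqref{eq:normalized} gives $\zeta=(1,\ldots,1)$. This contradicts $i\neq j$.

Choose a nonzero $w\in\ZZ^d$ outside all the $\Lambda_{ij}$. Put $y=x^{-w}$ and
$y_i=(x^{(i)})^{-w}$. The ratios $y_i/y_j$, $i\neq j$, are nonconstant. In
particular, $y$ takes $R$ distinct values on a general fibre of $\varphi$, so
$1,y,\ldots,y^{R-1}$ are linearly independent over $\CC(\varphi)$. We identify
$w$ with $(0,w)\in\ZZ^{1+d}$, so that $y^j=h_{jw}$.

For $u\in\ZZ^{1+d}$, apply Lemma~\ref{lem:relation} to
$1,y,\ldots,y^{R-1},h_u$. We obtain
\begin{equation}\label{eq:shift}
  q_u(v)\,c(v+u)=\sum_{j<R}q_{u,j}(v)\,c(v+jw)
\end{equation}
for all $v$ of large level. If $N$ is the largest degree of these polynomials,
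then also
\begin{equation}\label{eq:symbol}
  q_u^{[N]}(\varphi)\,h_u=\sum_{j<R}q_{u,j}^{[N]}(\varphi)\,y^j.
\end{equation}
The top-degree parts are not all zero, and the $\varphi_i$ are algebraically
independent. The independence of the $y^j$ therefore forces $q_u^{[N]}\neq0$.
We will use \eqref{eq:shift} for only finitely many $u$.

For $u=Rw$, abbreviate $q_u,q_{u,j}$ to $q,q_j$, and keep $N$ for their largest
degree. By \eqref{eq:symbol}, the polynomial
\[
  q^{[N]}(\gamma)\,Y^R-\sum_{j<R}q_j^{[N]}(\gamma)\,Y^j
\]
vanishes at $y_1(\gamma),\ldots,y_R(\gamma)$. By the open mapping theorem, each
set $\{|y_i/y_j|=1\}$ with $i\neq j$ is nowhere dense in $\Omega$. So we can fix
$\gamma_0\in\Omega$ with $q^{[N]}(\gamma_0)\neq0$ at which the $y_i$ have
distinct absolute values. Let $\varepsilon$ and $M$ be given by
Lemma~\ref{lem:perturb} for $b_j=q_j^{[N]}(\gamma_0)/q^{[N]}(\gamma_0)$.

Define the \emph{state} at $v$ to be the column vector
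\[
  \bc(v)=\bigl(c(v),c(v+w),\ldots,c(v+(R-1)w)\bigr)^{\mathsf T}.
\]
The recurrence reads $q(v)\,\bc(v+w)=A(v)\,\bc(v)$. Here $A(z)$ is $q(z)$ times
a companion matrix, and its entries are polynomials of degree at most $N$. Let
$\ell_t(z)$ be the first row of $A(z+(t-1)w)\cdots A(z)$, with
$\ell_0=(1,0,\ldots,0)$. Its entries have degree at most $Nt$, and
\begin{equation}\label{eq:rows}
  \ell_t(v)\,\bc(v)=c(v+tw)\prod_{i<t}q(v+iw).
\end{equation}

\proofpart{Part 3: holes with nonzero state.}
Put $W=\lfloor k^{1/(R+1)}\rfloor$ and $z_0=(k,k\gamma_0)$. As $k\to\infty$, we
have $(z_0+tw)/k\to(1,\gamma_0)$ uniformly for $0\leq t\leq W$. For large $k$,
therefore, $q(z_0+tw)\neq0$, and
$b_j(t)=q_j(z_0+tw)/q(z_0+tw)$ is within $\varepsilon$ of $b_j$. It follows
that
\begin{equation}\label{eq:span}
  \text{any $M+1$ of the rows }\ell_0(z_0),\ldots,\ell_W(z_0)
  \text{ span }\CC^R.
\end{equation}
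Indeed, suppose that a nonzero vector is annihilated by $M+1$ of these rows.
Use it as the initial state of the recurrence with coefficients $b_j(t)$. The
resulting solution has $M+1$ zeros, contrary to Lemma~\ref{lem:perturb}.

View a hole $\alpha$ of $f^k$ as the point $v=(k,\alpha)$. Call it
\emph{crowded} if at least $M$ of $v+w,\ldots,v+Ww$ are holes. Among any $W$
consecutive terms of a progression $v+\ZZ w$, at most $M$ are uncrowded holes.
There are $O(k^{d-1})$ such progressions meeting $kP$, each in $O(k)$ terms. So
there are $O(k^d/W)$ uncrowded holes.

Now let $v=(k,\alpha)$ be a crowded hole with $\bc(v)\neq0$. By
\eqref{eq:span}, and since $\ell_0\neq0$, there is a set
$T\subseteq\{0,\ldots,W\}$ of size $R$ containing $0$ such that $c(v+tw)=0$ for
all $t\in T$ and the polynomial
\[
  \Phi_T(a)=\det\bigl(\ell_t(k,a)\bigr)_{t\in T}
\]
is nonzero at $a=k\gamma_0$. By \eqref{eq:rows}, the rows $\ell_t(v)$ with
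$t\in T$ annihilate $\bc(v)$. Hence $\Phi_T(\alpha)=0$.

The nonzero polynomial $\Phi_T$ has degree at most $NRW$, so it vanishes at
$O(Wk^{d-1})$ lattice points of $kP$. There are at most $W^{R-1}$ choices of
$T$. Thus the number of holes with nonzero state is
\begin{equation}\label{eq:nonzero-state}
  O\bigl(k^d/W+W^Rk^{d-1}\bigr)=O\bigl(k^{d-1/(R+1)}\bigr).
\end{equation}

\proofpart{Part 4: holes with zero state.}
Let $e_0,\ldots,e_d$ be the unit vectors of $\ZZ^{1+d}$. Let $Q$ be the product
of the polynomials $q_u$ for $u=\pm e_i+jw$, where $0\leq i\leq d$ and
$0\leq j<R$. By \eqref{eq:shift}, for $v$ of large level,
\begin{equation}\label{eq:propagate}
  \bc(v)=0\ \text{ and }\ Q(v)\neq0
  \quad\Longrightarrow\quad \bc(v\pm e_i)=0\ \text{ for all }i.
\end{equation}
Expand the coefficients of $Q$ in a basis over $\QQ$. Each component of this
expansion vanishes at every integer zero of $Q$. Replacing $Q$ by a nonzero
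component, we may assume that $Q\in\QQ[z]$.

Factor $Q$ over $\QQ$. Each nonlinear irreducible factor has $O(k^{d-1/3})$
integer zeros of size $O(k)$. If the factor is absolutely irreducible, this
follows from Fact~\ref{fact:pila}. If it is not, its rational zeros lie on two
distinct conjugate components, and hence on a variety of dimension at most
$d-1$.

Write the linear factors of $Q$ as $\lambda(z)+b$ with $\lambda$ homogeneous.
The hyperplanes $\lambda=0$ cut the interior of the cone
$\{(s,a):s>0,\ a\in sP\}$ into finitely many open cones. In each of them choose
a lattice point $u$ at which the top-degree part of $Q$ is nonzero, and a path
of unit steps from $0$ to $u$. For a lattice point $v$ of level $k$ in that
cone, let $\Gamma_v$ be the infinite path through $v,v+u,v+2u,\ldots$ formed by
translates of the chosen path. Its points have the form $v+ju+O(1)$ with
$j\geq0$.

We discard two sets of lattice points of $kP$. First discard those on the
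boundary, and those with $|\lambda(v)|\leq C_0$ for some $\lambda$, where $C_0$
is a large constant. This removes $O(k^{d-1})$ points. For every remaining $v$,
the numbers $\lambda(v)$ and $\lambda(u)$ have the same sign. So no linear
factor of $Q$ vanishes on $\Gamma_v$.

Next, fix $C_1$ such that $\|v\|_1\leq C_1k$ for all $v\in\{k\}\times kP$. By
the choice of $u$, there is a constant $C_2$ such that
\begin{equation}\label{eq:far}
  Q(ju+v')\neq0\qquad\text{whenever }j\geq C_2k
  \text{ and }\|v'\|_1\leq2C_1k.
\end{equation}
Any zero of $Q$ on $\Gamma_v$ is therefore a zero of a nonlinear factor and has
size $O(k)$. Each such zero lies on $O(1)$ of the paths starting at level $k$,
because $u$ has positive level. After we discard $O(k^{d-1/3})$ more points,
$Q$ has no zero on any remaining path $\Gamma_v$.

Suppose that a remaining point $v$ has $\bc(v)=0$. By \eqref{eq:propagate},
$\bc(v+ju)=0$ for all $j\geq0$. For $j\geq C_2k$, walk from $v+ju$ to $ju$
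along a shortest lattice path. By \eqref{eq:far} and \eqref{eq:propagate}, we
get $c(ju)=0$. So, for $j_0=\lceil C_2k\rceil$, every positive power of the
Laurent polynomial $h_{j_0u}$ has constant term zero. But its Newton polytope
contains the origin, since $u$ lies in the cone over $P$. This contradicts
Fact~\ref{fact:DvdK}.

Hence $O(k^{d-1/3})$ holes have zero state. Since $R\leq V$ and $V\geq2$, this
bound and \eqref{eq:nonzero-state} are both $O(k^{d-1/(V+1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vandermonde}]
We use the notation of Section~\ref{sec:cuts}, and put $K=\min(p,k)$.

\proofpart{Part 1: residue classes.}
The polytope $\Newton(F)$ is the Minkowski sum of the segments $[ke_i,ke_j]$.
So every line parallel to $e_i-e_j$ through a point of $\Pi$ meets $\Pi$ in at
least $k$ consecutive lattice points. In particular, at most $|\Pi|/k$ such
lines meet $\Pi$.

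Given $S$, choose $i\in S$ and $j\notin S$. Along such a line, $\sigma_S$
changes by one at each step. If the line contains $\ell\geq k$ points of $\Pi$,
then $\sigma_S$ lies in a given class modulo $p$ at no more than
$\ell/p+1\leq2\ell/K$ of them. Hence, for every $b$,
\begin{equation}\label{eq:residue}
  \#\{\alpha\in\Pi:\sigma_S(\alpha)\equiv b \pmod p\}\leq 2|\Pi|/K.
\end{equation}
There are $2^n-2$ sets $S$. So the number of points of $\Pi$ that are not good
is at most
\begin{equation}\label{eq:bad}
  2^{n+1}\bigl(2n^{3/2}D+1\bigr)\,|\Pi|/K.
\end{equation}

\proofpart{Part 2: runs of good points.}
An \emph{$i$-run} is a maximal string of consecutive good points on a line
parallel to $\bu_i$. It has fewer than $p$ points, since
$\sigma_{\{i\}}(\alpha)=\alpha_i$ avoids the multiples of $p$.

Let $\alpha$ be the last point of an $i$-run. Either $\alpha+\bu_i\notin\Pi$,
or $\alpha+\bu_i$ violates the goodness condition for some $S$. In the second
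case, $\sigma_S(\alpha)$ is at one end of the interval of allowed residues, and
which end is determined by $S$ and $i$. By Part~1, the number of $i$-runs is at
most
\begin{equation}\label{eq:runs}
  |\Pi|/k+(2^n-2)\cdot2|\Pi|/K\leq2^{n+1}|\Pi|/K.
\end{equation}

\proofpart{Part 3: holes in a run.}
For a nonzero $\psi\in\FF_p[X_1,\ldots,X_{n-1}]$, put $\psi^{(0)}=\psi$. Let
$\psi^{(i)}$ be the leading coefficient of $\psi^{(i-1)}$ as a polynomial in
$X_i$. Then $\psi^{(i)}$ involves only $X_{i+1},\ldots,X_{n-1}$, and
$\psi^{(n-1)}$ is a nonzero constant. We evaluate these polynomials at the
first $n-1$ coordinates of a point of $L$.

If $\alpha$ is a good hole, then $\psi_\alpha(\alpha)=0$ by
Lemma~\ref{lem:local}. Its \emph{type} is the least $i\geq1$ with
$\psi_\alpha^{(i)}(\alpha)\neq0$.

Along an $i$-run, $\psi_\alpha$ is a single polynomial $\psi$, and $\psi^{(i)}$
has a constant value. If the run contains a hole of type $i$, this value is
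nonzero. Then $\psi^{(i-1)}$ restricts to a nonzero polynomial in $X_i$ of
degree less than $D$, which vanishes at every hole of type $i$ in the run. The
points of the run have distinct values of $X_i$ modulo $p$. So an $i$-run
contains fewer than $D$ holes of type $i$.

Summing over $i$, and using \eqref{eq:bad} and \eqref{eq:runs}, gives
\[
  H(n,k)\leq\frac{2^{n+1}}K\bigl(2n^{3/2}D+1+(n-1)D\bigr)
  \leq\frac{2^{n+1}}K\bigl(2n^{3/2}+n\bigr)D.
\]
For $n\geq2$ we have $D\leq rn^2/2$ and $2n^{3/2}+n\leq2n^2$. The theorem
follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), take $p$ to be the least prime larger than $k$, put $r=p-k$, and use
Fact~\ref{fact:gaps}. If $n\leq\log_5k$, then $2^n\leq k^{0.44}$, so the bound
tends to zero. For (b), use Fact~\ref{fact:MR} with $\varepsilon/2$ in place of
$\varepsilon$; we may assume $\varepsilon<1$.

For (c), put $k=2m+1$. Then $g_\lambda=[x^{\lambda+\delta_n}]a_{\delta_n}^k$.
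By Rado's theorem \cite{Rad}, the map $\lambda\mapsto\lambda+\delta_n$
identifies the admissible partitions with the permutation orbits of points of
$\Pi$ having distinct coordinates. A line parallel to $e_i-e_j$ has at most one
point with $\alpha_i=\alpha_j$. By Part~1 of the last proof, at most
$\binom n2|\Pi|/k$ points of $\Pi$ have a repeated coordinate. The proportion
in question is therefore at most $H(n,k)/\bigl(1-\binom n2/k\bigr)$, and (a)
applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For odd $k$, skew-symmetry makes every $\alpha\in\Pi$ with $\alpha_1=\alpha_2$
a hole, as in \cite{LW}. For $n\geq3$, the points of $L$ with
$\alpha_1=\alpha_2$ form a nonempty translate of a lattice of rank $n-2$. The
hyperplane $\alpha_1=\alpha_2$ passes through the centre of $\Newton(F)$. So
there are at least a constant times $k^{n-2}$ such holes, while
$|\Pi|=O_n(k^{n-1})$. This proves (a).

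For (b), use Fact~\ref{fact:LW} to fix a hole $\beta$ of $a_{\delta_t}^k$ for
some $t$. Choose a set $S$ of size $t$ and a lattice point $\alpha'$ of
$\Newton(a_{\delta_{n-t}}^k)$. Let $\alpha$ equal $\beta$ on $S$ and
$\alpha'+(kt,\ldots,kt)$ off $S$. Newton polytopes add under multiplication, so
$\alpha\in\Pi$. Since $\sigma_S(\alpha)=0$, only the term of $G_S^k$ free of
the variables in $S$ can contribute to $x^\alpha$. Hence
\[
  [x^\alpha]a_{\delta_n}^k
  =\pm\,[x^\beta]a_{\delta_t}^k\cdot[x^{\alpha'}]a_{\delta_{n-t}}^k=0.
\]
These holes are distinct, because $S=\{i:\alpha_i<kt\}$. By
Fact~\ref{fact:forests},
\[
  H(n,k)\geq\binom nt\frac{E_{n-t}}{E_n}
  \geq\binom nt\frac{(n-t)^{n-t-2}}{Ck^tn^{n-2}}
  \longrightarrow\frac1{C\,t!\,(ek)^t}>0
\]
as $n\to\infty$.
\end{proof}

\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}

\begin{proof}
For a good point $\alpha$, define three neighbourhoods in $L$:
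\begin{align*}
  I(\alpha)&=\Bigl\{\xi:\|\xi-\alpha\|_\infty\leq\tbinom n2\Bigr\},\\
  J(\alpha)&=\Bigl\{\alpha+\sum_{i<n}t_i\bu_i:
      t_i\in\ZZ,\ |t_i|\leq D\Bigr\},\\
  B(\alpha)&=\{\xi:\|\xi-\alpha\|\leq2nD\}.
\end{align*}
Points of $J(\alpha)$ are within distance $nD$ of $\alpha$, and
$I(\alpha)\subseteq J(\alpha)\subseteq B(\alpha)$. A vector $\eta$ with
coordinate sum zero satisfies $|\eta(S)|\leq\frac12\sqrt n\,\|\eta\|$, by the
Cauchy--Schwarz inequality. Since $\alpha$ is good, it follows that
\begin{equation}\label{eq:unit}
  p\nmid\sigma_S(\xi)\qquad\text{for all }\xi\in B(\alpha)\text{ and all }S.
\end{equation}
The existence of a good point also forces $p>2n^{3/2}D>2D+1$.

\proofpart{Part 1: the least valuation.}
Let $\xi$ be a point of $\supp(F)$ nearest to $\alpha$. If
$\xi\notin I(\alpha)$, then Lemma~\ref{lem:descent} gives an $S$ with
$\sigma_S(\xi)>\sigma_S(\alpha)\geq0$ and $\sigma_S(\xi)c(\xi)=0$. This is
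impossible. So $c$ does not vanish identically on $I(\alpha)$, and
\[
  m(\alpha)=\min_{\xi\in B(\alpha)}\operatorname{ord}_pc(\xi)
\]
is finite.

Among the points attaining this minimum, let $\xi$ be nearest to $\alpha$.
Suppose that $\xi\notin I(\alpha)$. By Lemma~\ref{lem:descent} and
\eqref{eq:unit}, $c(\xi)$ is a $p$-integral combination of coefficients at
points nearer to $\alpha$. These all have larger valuation, a contradiction.
So the minimum is attained in $I(\alpha)$.

If $\alpha$ and $\alpha'=\alpha+\bu_i$ are both good, then
$I(\alpha')\subseteq B(\alpha)$ and $I(\alpha)\subseteq B(\alpha')$. Hence
\begin{equation}\label{eq:same-valuation}
  m(\alpha)=m(\alpha').
\end{equation}

\proofpart{Part 2: differences of order $D$.}
Put $\partial_ic(\xi)=c(\xi+\bu_i)-c(\xi)$. Let
$\nu=(\nu_1,\ldots,\nu_{n-1},0)$ have nonnegative entries with sum $|\nu|=D$.
We claim that
\begin{equation}\label{eq:differences}
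  \partial^\nu c(\xi)\equiv0\pmod{p^{m(\alpha)+1}}
  \qquad\text{for all }\xi\in J(\alpha).
\end{equation}
We have
\[
  \partial^\nu c(\xi)=[x^{\xi+\nu}]\Bigl(F\prod_{i<n}(x_n-x_i)^{\nu_i}\Bigr).
\]
By Lemma~\ref{lem:straighten}, this is an integer combination of coefficients
$[x^\beta](FG_S^r)$, where $\beta=\xi+\nu-\mu$ and $x^\mu G_S^r$ has degree
$D$. For each of them,
\[
  |\sigma_S(\beta)-\sigma_S(\alpha)|
  \leq|(\xi-\alpha)(S)|+|\nu(S)-\mu(S)|\leq(n-1)D+D\leq n^{3/2}D.
\]
So $p\nmid\sigma_S(\beta)$. The right side of \eqref{eq:cut} is $k+r$ times an
integer combination of coefficients $c(\xi+\nu-\mu')$, where $\mu'\geq0$ and
$|\mu'|=D$. These points are within distance $nD+2D\leq2nD$ of $\alpha$, so
they lie in $B(\alpha)$. Since $p\mid k+r$, equation \eqref{eq:cut} shows that
$p^{m(\alpha)+1}$ divides $[x^\beta](FG_S^r)$. This proves
\eqref{eq:differences}.

\proofpart{Part 3: interpolation.}
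Let $\xi_0=\alpha-D\sum_i\bu_i$. For $0\leq t_i\leq2D$, Newton's interpolation
formula gives
\[
  c\Bigl(\xi_0+\sum_it_i\bu_i\Bigr)
  =\sum_{0\leq\nu\leq t}\partial^\nu c(\xi_0)\prod_i\binom{t_i}{\nu_i}.
\]
Every difference in this sum is divisible by $p^{m(\alpha)}$. Those with
$|\nu|\geq D$ are integer combinations of differences of order $D$ at points of
$J(\alpha)$, so they are divisible by $p^{m(\alpha)+1}$. In the other terms
$\nu_i<D<p$, so the binomial coefficients are polynomials over $\FF_p$. Thus
there is a polynomial $\psi_\alpha$ of degree less than $D$ with
\[
  p^{-m(\alpha)}c(\xi)\equiv\psi_\alpha(\xi_1,\ldots,\xi_{n-1})\pmod p
  \qquad\text{for all }\xi\in J(\alpha).
\]
It is nonzero by Part~1, and it satisfies (i).

Finally, let $\alpha$ and $\alpha'=\alpha+\bu_i$ be good. By
\eqref{eq:same-valuation}, $\psi_\alpha$ and $\psi_{\alpha'}$ agree on
$J(\alpha)\cap J(\alpha')$. Modulo $p$, this set is a grid with at least $2D$
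values in each coordinate. Both polynomials have degree less than $D$, so they
are equal. This proves (ii).
\end{proof}

\section{Detailed computation}\label{sec:details}

\subsection{Lemma~\ref{lem:dominant}: The Jacobian}
It suffices for the first claim to show that $\det(\theta_i\varphi_j)\neq0$.
Choose a linear functional $\lambda$ on $\RR^d$ that is injective on $\ZZ^d$.
Dividing $f$ by its term of least $\lambda$-weight changes $\varphi$ only by a
constant vector. So we may assume that $f$ is $1$ plus terms of positive
weight.

Expand $\log f=\sum_\beta b_\beta x^\beta$ as a formal series. It has finitely
many terms below any given weight. Its exponents span $\RR^d$, because
$f=\exp(\log f)$ and $\dim P=d$. By the Cauchy--Binet formula,
\[
  \det(\theta_i\varphi_j)
  =\det\Bigl(\sum_\beta b_\beta x^\beta\,\beta\beta^{\mathsf T}\Bigr)
  =\sum_{\mathcal B}\det(\mathcal B)^2
    \prod_{\beta\in\mathcal B}b_\beta x^\beta,
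\]
where $\mathcal B$ runs over the bases of $\RR^d$ consisting of exponents of
$\log f$. These exponents have distinct weights, so the greedy basis is the
unique basis of least total weight. Its term cannot cancel, and the determinant
is nonzero.

A general fibre $\varphi^{-1}(\gamma)$ thus has $R$ points. They are isolated
solutions in $(\CC^*)^d$ of the $d$ equations $\theta_if-\gamma_if=0$, all of
whose exponents lie in $P$. Bernstein's bound \cite{Ber} gives $R\leq V$.
\qed

\subsection{Lemma~\ref{lem:relation}: Relations and their top-degree parts}
By Fact~\ref{fact:dimension}, any $R+1$ elements of $\OO$ are linearly
dependent modulo $\sum_i\nabla_i\OO_K$. Clearing denominators gives
\begin{equation}\label{eq:certificate}
  \sum_jq_j(z)\,g_j=\sum_i\nabla_iA_i,\qquad A_i\in\OO[z],
\end{equation}
with the $q_j$ not all zero.

For (i), specialize $z$ to $v$ and multiply by $h_v$. The right side becomes
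$\sum_i\theta_i\bigl(A_i(v)h_v\bigr)$. Once the level of $v$ exceeds the powers
of $f$ in the denominators of the $A_i$ and $g_j$, every term is a Laurent
polynomial. Now use $\CT\circ\,\theta_i=0$.

For (ii), note that the operators $\Theta_i=\theta_i+s\varphi_i$ on $\OO[s]$
commute, since $\theta_i\varphi_j=\theta_j\varphi_i$. Define a linear map
\[
  \pi:\OO[z]\longrightarrow\OO[s],\qquad
  \pi(s^la^\mu g)=s^l\,\Theta^\mu g\quad(g\in\OO).
\]
Since $\nabla_i=\Theta_i-a_i$, we have $\pi\circ\nabla_i=0$. Applying $\pi$ to
\eqref{eq:certificate} gives $\sum_jq_j(s,\Theta)g_j=0$. The coefficient of
$s^N$ in this identity is $\sum_jq_j^{[N]}(\varphi)g_j$.
\qed

\subsection{Lemma~\ref{lem:perturb}: Dominant components}
Order the roots so that $|y_1|>\cdots>|y_R|>0$, and write
\[
  (\omega_t,\ldots,\omega_{t+R-1})
  =\sum_iZ_i(t)\,(1,y_i,\ldots,y_i^{R-1}).
\]
Then $\omega_t=\sum_iZ_i(t)$ and
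\begin{equation}\label{eq:diagonal}
  Z_i(t+1)=y_iZ_i(t)+O\bigl(\varepsilon\max_l|Z_l(t)|\bigr),
\end{equation}
with a constant depending only on the roots. For small $\varepsilon$ each step
is invertible, so the vector $Z(t)$ is never zero. If $R=1$, there are no zeros.
For $1\leq j<R$, put
\[
  \rho_j(t)=\frac{\max_{i>j}|Z_i(t)|}{\max_{i\leq j}|Z_i(t)|}\in[0,\infty].
\]
If $\omega_t=0$, the two largest of the $|Z_i(t)|$ are within a factor $R$ of
each other. Choosing $j$ to separate their indices gives
$1/R\leq\rho_j(t)\leq R$.

Fix $\tau<1$ larger than every ratio $|y_{j+1}/y_j|$. By \eqref{eq:diagonal},
for small enough $\varepsilon$,
\[
  \rho_j(t)\leq R\quad\Longrightarrow\quad
  \rho_j(t+1)\leq\tau\rho_j(t)+\frac{1-\tau}{2R}\leq R.
\]
If $t_0$ is the first time at which $\rho_j\leq R$, then
$\rho_j(t)\leq\tau^{t-t_0}R+1/(2R)$ for all $t\geq t_0$. So $\rho_j(t)$ lies in
$[1/R,R]$ for a bounded number of $t$. Summing these bounds over $j$ gives $M$.
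\qed

\subsection{Lemma~\ref{lem:descent}: Moving towards $\alpha$}
Put $\eta=\xi-\alpha$. Its coordinates sum to zero, so its largest and smallest
coordinates differ by more than $n(n-1)/2$. When they are sorted, two
consecutive ones therefore differ by more than $n/2$. Let $S$ be the set of
indices above this gap. Then $\eta(S)>0$, that is,
$\sigma_S(\xi)>\sigma_S(\alpha)$.

The polynomial $G_S$ has exactly one term $\pm x^{\mu_0}$ with $\mu_0(S)=0$.
Every other exponent of $G_S$ has the form $\mu_0+b$, where
\[
  b=\sum_{(i,j)\in E}(e_i-e_j)
\]
for a nonempty set $E$ of pairs with $i\in S$ and $j\notin S$. Apply
\eqref{eq:cut} with $r=1$ and $\beta=\xi+\mu_0$. We have
$\sigma_S(\beta)=\sigma_S(\xi)$, and $x^{\mu_0}$ does not occur in
$\theta_SG_S$. So $\sigma_S(\xi)c(\xi)$ is an integer combination of the
coefficients $c(\xi-b)$.

The gap gives $\langle\eta,b\rangle>|E|\,n/2$. Moreover, $0\leq b_i\leq n-|S|$
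for $i\in S$ and $0\leq-b_j\leq|S|$ for $j\notin S$. Hence
$\|b\|^2\leq(n-|S|)|E|+|S||E|=n|E|$, and
\[
  \|\eta-b\|^2=\|\eta\|^2-2\langle\eta,b\rangle+\|b\|^2<\|\eta\|^2.
\]
This proves the lemma.
\qed

\subsection{Lemma~\ref{lem:straighten}: Straightening}
Let $m_e$ be the multiplicity in the product of the factor attached to the edge
$e=\{i,j\}$ of the complete graph. We use induction on the excess
$\sum_e\max(m_e-r,0)$, which is positive because $D>r\binom n2$.

Suppose first that the edges with $m_e<r$ do not connect all $n$ vertices. Let
$S$ be one of their components. Then $G_S^r$ divides the product, and we are
done.

Otherwise choose an edge $\{i,j\}$ of multiplicity greater than $r$, and join
$i$ to $j$ by a path of edges with $m_e<r$. Replace one factor $x_i-x_j$ by the
telescoping sum along this path. Each resulting product has degree $D$ and
smaller excess, so the induction hypothesis applies.
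\qed

\section{Generative AI usage}
This paper, including its proofs, was produced by a large language model. The
arguments use no computer calculation and have not been formalized.

\end{document}
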